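\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[Finding short elements by continuation]{Finding the short elements
of a group \\ by continuation along loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on fake projective planes, Cartwright and Steger proved that a
finite generating set of a group acting on a simply-connected geodesic space
contains all the short elements of the group, provided that it is closed under
short products and cuts out a small enough Dirichlet region.

We give a one-page proof of this theorem, modelled on analytic continuation
along a chain of discs. It uses no triangulation and quotes no earlier result.
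We also show that their presentation of the group follows by applying the
theorem a second time.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a group $\Gamma$ acts by isometries on a space $X$, and that a
search has produced a finite set $S$ of elements which move a base point~$0$
only a short distance. One would like to know that nothing has been overlooked.
This question arose, for lattices in $PU(2,1)$, in the enumeration of the fake
projective planes~\cite{CS1}. Cartwright and Steger answered it in
\cite[Theorem~2.1]{CS2}, by a criterion whose main condition concerns only
products of two elements of~$S$.

Their proof first passes to a smaller generating set. It then fills a loop with
a finely subdivided triangle, labels the vertices by group elements, using
different rules for the interior, the base and the other two sides, and checks
the edges in a prescribed order. We know of no other proof in the literature.

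In Section~2, we prove the theorem using one family of balls, all of the same
radius. The relation $g^{-1}h\in S$ turns out to be an equivalence relation on
the elements whose balls contain a given point. An equivalence class can be
continued along a loop in exactly one way, like the germ of an analytic
function, and the same chain of balls serves for all nearby loops. On a
simply-connected space the class must therefore return to itself, and this is
the theorem. We then deduce the presentation of $\Gamma$ in
\cite[Theorem~2.2]{CS2}, for which a second triangulation argument is sketched
there.

The method of continuation is that of the classical monodromy theorem (see
\cite[Chapter~8]{Ahlfors} for example). The two estimates in
Lemma~\ref{lem:classes} below have counterparts in \cite[Lemmas~2.2
and~2.3]{CS2}. What is new is the way they are combined. Translates of an open
set were used to find presentations by Macbeath~\cite{Macbeath} (see also
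\cite[Theorem~I.8.10]{BH}), but his theorem starts from the set of \emph{all}
elements giving overlapping translates, which is the unknown here. Closer to our
argument is a construction of Zamora \cite[\S4]{Zamora}, who glues translates
along a prescribed set of elements to obtain a covering space. He assumes that
$X$ is proper, that the group is closed, and that the translates cover~$X$, and
he imposes conditions on sixfold products and on all overlapping translates. Our
chains can be viewed as lifts of loops to such a glued space, but we shall not
need to construct it.

In Section~3, we illustrate the proof with the square lattice, which also shows
that the constant~$2$ in the theorem is best possible.

\section{General results}

Throughout this section, $X$ is a simply-connected geodesic metric space with
base point~$0$, and $\Gamma$ is a group acting on $X$ by isometries, not
necessarily faithfully. We write $|g|=d(g.0,0)$, so that
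$d(g.0,h.0)=|g^{-1}h|$. We are given a nonempty finite set $S=S^{-1}$ which
generates~$\Gamma$, and we put
\[
\cF_S=\{y\in X: d(0,y)\le d(s.0,y)\ \text{for all}\ s\in S\},
\qquad r_0=\sup_{y\in\cF_S}d(0,y).
\]
We assume that $r_0$ is finite.

\begin{theorem}[Cartwright and Steger]\label{thm:main}
Let $r_1\ge 2r_0$, and assume that
\begin{itemize}
\item[(a)] $|s|\le r_1$ for every $s\in S$, and
\item[(b)] every product $ss'$, with $s,s'\in S$ and $|ss'|\le r_1$, belongs
to~$S$.
\end{itemize}
Then $S=\{g\in\Gamma:|g|\le r_1\}$.
\end{theorem}

The statement in \cite{CS2} has $r_1>2r_0$. Allowing equality costs nothing, and
is convenient in Theorem~\ref{thm:presentation}. As noted in~\cite{CS2}, the
theorem identifies~$\cF_S$.

\begin{corollary}
Under these hypotheses, $\cF_S$ is the Dirichlet domain of\/ $\Gamma$ with
center~$0$.
\end{corollary}
\begin{proof}
If $y\in\cF_S$ and $g\notin S$, then
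$d(g.0,y)\ge|g|-d(0,y)>r_0\ge d(0,y)$.
\end{proof}

We turn to the proof of Theorem~\ref{thm:main}, whose hypotheses are in force in
the next two lemmas. As $S$ is finite, we can fix $R>r_1/2$ so that no product
of two elements of $S$ satisfies $r_1<|ss'|<2R$. In particular, $R>r_0$. Let
$B_g$ be the open ball of radius $R$ about~$g.0$. Since $X$ is geodesic, $B_g$
is path-connected, and it meets $B_h$ whenever $|g^{-1}h|\le r_1$.

Write $g\sim h$ if $g^{-1}h\in S$. This relation is symmetric, and it is
reflexive because $1=ss^{-1}\in S$ by~(b). For $y\in X$, let
$\Gamma_y=\{g\in\Gamma:y\in B_g\}$.

\begin{lemma}\label{lem:classes}
The relation $\sim$ is an equivalence relation on each $\Gamma_y$, and every
class contains an element $h$ with $d(h.0,y)\le r_0$.
\end{lemma}
\begin{proof}
Let $g\sim h\sim k$ in $\Gamma_y$. Then $g^{-1}k=(g^{-1}h)(h^{-1}k)$ is a
product of two elements of~$S$, and $|g^{-1}k|\le d(g.0,y)+d(y,k.0)<2R$. So
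$g\sim k$, by the choice of $R$ and~(b).

The class of $g$ lies in the finite set $gS$, so it has an element $h$ for which
$d(h.0,y)$ is least. For $s\in S$, either $hs$ is in this class or
$d(hs.0,y)\ge R$. In both cases $d(hs.0,y)\ge d(h.0,y)$. Thus
$h^{-1}.y\in\cF_S$, and so $d(h.0,y)\le r_0$.
\end{proof}

Let $x\in B_1$, and let $c:[0,1]\to X$ be a loop based at~$x$. A \emph{chain}
along $c$ consists of a partition $0=t_0<\dots<t_n=1$ and group elements
\[
1=g_0\sim g_1\sim\dots\sim g_n\qquad\text{such that}\qquad
c([t_{i-1},t_i])\subset B_{g_i}\quad\text{for}\ i=1,\dots,n.
\]
Note that $g_{i-1}$ and $g_i$ both lie in $\Gamma_{c(t_{i-1})}$. We call
$g_n\in\Gamma_x$ the \emph{end} of the chain.

\begin{lemma}\label{lem:chains}
There is a chain along every loop $c$ based at~$x$, and the ends of any two
chains along $c$ are equivalent.
\end{lemma}
\begin{proof}
Choose a partition for which each $c([t_{i-1},t_i])$ has diameter less than
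$R-r_0$, and start with $g_0=1$. Given $g_{i-1}\in\Gamma_{c(t_{i-1})}$,
Lemma~\ref{lem:classes} provides $g_i\sim g_{i-1}$ with
$d(g_i.0,c(t_{i-1}))\le r_0$. Then $c([t_{i-1},t_i])\subset B_{g_i}$. In
particular $g_i\in\Gamma_{c(t_i)}$, and we can continue.

Given two chains $(g_i)$ and $(h_i)$, we may insert division points and repeat
terms so that they have the same partition. We have $g_0=h_0$. If
$g_{i-1}\sim h_{i-1}$, then
\[
g_i\sim g_{i-1}\sim h_{i-1}\sim h_i,
\]
and all four elements lie in $\Gamma_{c(t_{i-1})}$. So $g_i\sim h_i$ by
Lemma~\ref{lem:classes}. By induction, $g_n\sim h_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
One inclusion is~(a). For the other, let $|g|\le r_1$, and choose
$x\in B_1\cap B_g$. By Lemma~\ref{lem:chains}, each loop $c$ based at $x$
determines a class $E(c)$ in $\Gamma_x$, namely the one containing the ends of
its chains.

Let $c_u$, $0\le u\le1$, be a homotopy of loops based at~$x$. A chain along
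$c_u$ is also a chain along $c_v$ for all $v$ close to~$u$, because the sets
$c_u([t_{i-1},t_i])$ are compact, the balls $B_{g_i}$ are open, and the homotopy
is uniformly continuous. So $E(c_u)$ is locally constant in~$u$, and hence
constant. Now $X$ is simply-connected, and the constant loop has the chain
$g_0=g_1=1$. Therefore the end of every chain, along any loop based at~$x$, is
equivalent to~$1$. That is, it lies in~$S$.

It remains to exhibit $g$ as an end. Since $S$ generates~$\Gamma$, there is a
sequence $1=g_1\sim g_2\sim\dots\sim g_n=g$. By~(a), we can choose
$x_i\in B_{g_i}\cap B_{g_{i+1}}$ for $0<i<n$. Put $x_0=x_n=x$, and for
$i=1,\dots,n$ join $x_{i-1}$ to $x_i$ by a path in~$B_{g_i}$. These paths form a
loop based at~$x$, along which the $g_i$ (with $g_0=1$) form a chain with
end~$g$. Hence $g\in S$.
\end{proof}

Because the action was not required to be faithful, Theorem~\ref{thm:main} can
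also be applied to an abstractly presented group. This gives
\cite[Theorem~2.2]{CS2}. The relations are written there as $g_1g_2g_3=1$, which
is equivalent to the form below when the generator $1$ is read as the identity.

\begin{theorem}[Cartwright and Steger]\label{thm:presentation}
Assume the hypotheses of Theorem~\ref{thm:main}, and let
$S_0=\{s\in S:|s|\le2r_0\}$. Let $\tilde\Gamma$ be the group with generators
$[s]$, $s\in S_0$, and relations $[s][s']=[ss']$ whenever $s,s',ss'\in S_0$.
Then the homomorphism $\pi:\tilde\Gamma\to\Gamma$ given by $[s]\mapsto s$ is an
isomorphism.
\end{theorem}
\begin{proof}
We first claim that
\begin{equation}\label{eq:descent}
\text{if}\ d(0,y)>r_0,\ \text{then}\ d(s.0,y)<d(0,y)\ \text{for some}\ s\in S_0.
\end{equation}
As in \cite[Lemma~2.1]{CS2}, take $z$ on a geodesic from $0$ to~$y$, with
$d(0,z)$ greater than $r_0$ but so close to it that no $s\in S$ satisfies
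$2r_0<|s|<2d(0,z)$. Since $z\notin\cF_S$, some $s\in S$ has $d(s.0,z)<d(0,z)$.
Then $|s|<2d(0,z)$, so that $s\in S_0$, and
$d(s.0,y)<d(0,z)+d(z,y)=d(0,y)$. This proves the claim.

If $g\in S\setminus S_0$, then \eqref{eq:descent} with $y=g.0$ gives $s\in S_0$
such that $|s^{-1}g|<|g|$, and $s^{-1}g\in S$ by~(b). By induction on $|g|$ over
the finite set~$S$, every element of $S$ lies in $\langle S_0\rangle$. So $\pi$
is surjective.

Let $\tilde\Gamma$ act on $X$ through~$\pi$. The relations give $[1]=1$ and
$[s]^{-1}=[s^{-1}]$, so $\tilde S=\{[s]:s\in S_0\}$ is a nonempty finite
symmetric generating set. By~\eqref{eq:descent}, $d(0,y)\le r_0$ on
$\cF_{\tilde S}$. Moreover, $\tilde S$ satisfies (a) and~(b) with $2r_0$ in
place of~$r_1$. Indeed, if $s,s'\in S_0$ and $|ss'|\le2r_0$, then $ss'\in S_0$,
and so $[s][s']=[ss']\in\tilde S$. By Theorem~\ref{thm:main}, every element of
$\tilde\Gamma$ fixing $0$ lies in~$\tilde S$. So an element of $\ker\pi$ has the
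form~$[s]$, and $s=\pi([s])=1$. Thus $\pi$ is injective.
\end{proof}

\section{An example}

Let $X=\R^2$, let $\Gamma=\Z^2$ act by translations, and let
$S=\{-1,0,1\}^2$. Then $\cF_S$ is the square $[-\frac12,\frac12]^2$, so that
$2r_0=\sqrt2$. Conditions (a) and~(b) hold with $r_1=\sqrt2$, and we may take
$R=1$ in the proof.

Now let $\Gamma$ instead be the free group on $a$ and~$b$, acting by the
translations $(1,0)$ and $(0,1)$, and let $S=\{1,a^{\pm1},b^{\pm1}\}$. The set
$\cF_S$ is the same square. A product of two elements of $S$ which is not in $S$
moves $0$ by $\sqrt2$ or~$2$, and so (a) and~(b) hold whenever
$1\le r_1<\sqrt2$. But $aba^{-1}b^{-1}$ fixes $0$ and is not in~$S$. So the
conclusion of Theorem~\ref{thm:main} can fail for $r_1$ arbitrarily little
below~$2r_0$. The proof breaks down at the existence of chains: the product $ab$
forces $R\le r_0$, so no ball $B_g$ contains the corner $(\frac12,\frac12)$, and
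a loop through that point has no chain.

\end{document}
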